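\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Growth Conditions for Singular HJB Equations:\\ Convex and Coercive Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a convex Hamiltonian may grow if the equation
\[
\Big(\partial_t+\frac12\Delta+b\cdot\nabla\Big)h=-H(t,x,h,\nabla h)
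\]
is to be globally well posed for every enhanced drift $b$ of regularity $\cC^{-\alpha}$, $\alpha\in(1/2,2/3)$. In dimension $d\ge2$ the largest exponent is $2\alpha/(2\alpha-1)$. It always exceeds $4$, whereas the theorem of Becherer, Perkowski, Sun and Villanueva Mariz needs an exponent below $3-\alpha$. Coercive Hamiltonians such as $|\nabla h|^\kappa$ may have any power growth. Both results are cases of the condition $\alpha(1-1/\kappa)\le1-1/m$ between a lower and an upper growth exponent. We prove Lipschitz estimates under this condition, equality included, and we construct solutions whose gradient blows up whenever it fails.
\end{abstract}

\section{Introduction}

This paper concerns the global solvability of the Hamilton--Jacobi--Bellman equation
\begin{equation}\label{eq:HJB}
\Big(\partial_t+\frac12\Delta+b\cdot\nabla\Big)h(t,x)=-H\big(t,x,h(t,x),\nabla h(t,x)\big),\qquad h(T,\cdot)=\bar h,
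\end{equation}
on $[0,T]\times\R^d$, with a drift $b\in C([0,T];\cC^{-\alpha})$ and $\alpha\in(1/2,2/3)$. At this regularity the product $b\cdot\nabla h$ has no classical meaning. It can be defined by paracontrolled calculus \cite{GIP,CC} once $b$ has been enhanced, and the equation is then solvable for short times. The solution continues for as long as its gradient stays bounded.

Zhang, Zhu and Zhu \cite{ZZZ} obtained global solutions for subquadratic $H$, and for quadratic $H$ when $d=1$. Becherer, Perkowski, Sun and Villanueva Mariz \cite{BPSV} introduced viscosity solutions of \eqref{eq:HJB} and proved global well-posedness in two cases. In the first, $H$ has quadratic growth. In the second, $H$ is convex in the gradient variable $p$ and grows at most like $|p|^\kappa$, where $\kappa<3-\alpha<5/2$ even if $H$ does not depend on $x$. For the related generalised KPZ equation, which is quadratic in the gradient, see \cite{SS}.

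Without a singular drift, much faster growth can be handled. Coercivity yields H\"older estimates \cite{CS}. Ley and Nguyen \cite{LN} prove Lipschitz bounds for coercive Hamiltonians of arbitrary power growth, for time-independent equations whose diffusion coefficient is at least $1/2$-H\"older. Cirant \cite{Cir} and Kong and Zeng \cite{KZ} prove maximal regularity for superquadratic equations with constant diffusion and an $L^q$ source. These last three results do not apply to \eqref{eq:HJB}, because Zvonkin's transform \cite{Zv} replaces $b$ by a diffusion coefficient that depends on time and is only $(1-\alpha)$-H\"older.

Our starting point is to use a whole family of Zvonkin transforms, indexed by a frequency $N$. The transform at frequency $N$ has a Jacobian within $o(N^{\alpha-1})$ of the identity, and it leaves a drift of size $o(N^\alpha)$. Suppose that the set $\{H\le E\}$ contains a ball of radius $E^{1/\kappa}$ and lies in a ball of radius $E^{1/m}$. On this set, the remaining drift is negligible if $N^\alpha E^{1/m}\le E$, and the distortion of the gradient is negligible if $N^{\alpha-1}E^{1/m}\le E^{1/\kappa}$. Some $N$ meets both requirements exactly when
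\begin{equation}\label{eq:gap}
\alpha\Big(1-\frac1\kappa\Big)\le 1-\frac1m .
\end{equation}
In the absence of coercivity the Laplacian plays the role of a quadratic term, so that $m=2$.

We show that \eqref{eq:gap} is the true threshold. The hypotheses are listed in Section~\ref{sec:ass}. Assumption~A concerns the drift and Assumption~H is a basic regularity condition. Assumption~V describes convex Hamiltonians with growth at most $|p|^\kappa$, for which we set $m=2$. Assumption~G describes coercive, possibly nonconvex and anisotropic Hamiltonians with growth between $|p|^m$ and $|p|^\kappa$. In both cases a term of quadratic growth may be added.

\begin{theorem}\label{thm:main}
Suppose that Assumptions A and H hold, together with Assumption V or Assumption G, and that \eqref{eq:gap} is satisfied. For every bounded uniformly continuous $\bar h$, equation \eqref{eq:HJB} has a unique bounded viscosity solution $h$ on $[0,T]$. For every $\mu>1/m$ and $t<T$,
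\begin{equation}\label{eq:mainest}
\|h\|_{\infty}\le C_1(T,\|\bar h\|_\infty,H),\qquad
\|\nabla h(t)\|_\infty\le\frac{C_2(T,\|\bar h\|_\infty,b,H,\mu)}{(T-t)^{\mu}}.
\end{equation}
If $\bar h\in W^{1,\infty}$, then
\begin{equation}\label{eq:mainlip}
\|h\|_{L^\infty_{[0,T]}W^{1,\infty}}\le C_3(T,\|\bar h\|_{W^{1,\infty}},b,H).
\end{equation}
If $\bar h\in\cC^\gamma$ with $\gamma\in(4/3,2-\alpha)$, then $h$ is a global paracontrolled solution.
\end{theorem}

\begin{theorem}\label{thm:blowup}
Let $d\ge2$, $T>0$ and $H(p)=\sum_{i=1}^d|p_i|^{\kappa_i}$ with all $\kappa_i>1$. Put $m=2\vee\min_i\kappa_i$ and $\kappa=2\vee\max_i\kappa_i$, and suppose that \eqref{eq:gap} fails. Then there are a drift $b$ satisfying Assumption A and $\bar h\in C_b^\infty$ with the following property. The paracontrolled solution of \eqref{eq:HJB} exists on $[t,T]$ for every $t>0$ and is bounded on $(0,T]\times\R^d$, but
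\[
\lim_{t\downarrow0}\|\nabla h(t)\|_\infty=\infty .
\]
\end{theorem}

Call $H=H(p)$ \emph{admissible} if \eqref{eq:HJB} has a global paracontrolled solution for every $T$, every $b$ satisfying Assumption A and every $\bar h\in C_b^\infty$.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Let $d\ge2$. All convex $H$ with $H(p)=O(1+|p|^\kappa)$ are admissible if and only if
\[
\kappa\le\frac{2\alpha}{2\alpha-1}.
\]
\item Let $d\ge1$ and $\kappa>1$. Every convex $H$ with $C^{-1}|p|^\kappa-C\le H(p)\le C(1+|p|^\kappa)$ is admissible.
\item The Hamiltonian of Theorem~\ref{thm:blowup} is admissible if and only if \eqref{eq:gap} holds.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} covers both cases of the main results of \cite{BPSV}; see Remark~\ref{rem:ex}. It uses no stochastic representation, and so it does not need the convergence of mixed resonant products assumed there in the nonconvex case. Our sharpness statements require $d\ge2$, and we do not know whether the restriction in the first part of the corollary is needed for $d=1$. We also point out that for $m<\kappa$, Assumption G does not follow from convexity and the two growth bounds alone.

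Several ingredients of the proofs are classical. In the convex case we combine the Ishii--Lions method \cite{IL,PP} with the exponential change of unknown from the weak Bernstein method \cite{Bar}. As in \cite{LN}, we reach the Lipschitz bound through H\"older exponents close to one. In the coercive case we compare $h$ with solutions of an equation without drift, using a continuous dependence estimate in the style of \cite{JK}. We then improve regularity from one scale to the next, in the spirit of \cite{Cir}, and the quantity we improve is the distance from $h(t)$ to an anisotropic class of Lipschitz functions. In Theorem~\ref{thm:blowup} we cancel an error by the average of a fast oscillation, a device that goes back to \cite{Nash}.

Section~\ref{sec:prelim} contains the known results we use and our assumptions. Section~\ref{sec:reduction} reduces the problem to smooth drifts, and Section~\ref{sec:zvonkin} constructs the transforms. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lip} and Theorem~\ref{thm:blowup} in Section~\ref{sec:blowup}. The Appendix contains the paracontrolled estimate behind Section~\ref{sec:zvonkin}.

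\section{Preliminaries}\label{sec:prelim}

Fix $\alpha\in(1/2,2/3)$ and $T>0$. We write $\cC^s=B^s_{\infty,\infty}(\R^d)$ and $C_T\cC^s=C([0,T];\cC^s)$, with norm $\|\cdot\|_s$. The Littlewood--Paley blocks are $\Delta_j$, and $fg=f\prec g+f\odot g+f\succ g$ is Bony's decomposition; see \cite{BCD,GIP}. We set
\[
P_t=e^{t\Delta/2},\qquad J^Tf(t)=\int_t^TP_{r-t}f(r)\,dr,\qquad [f]_\theta=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\theta}\quad(0\le\theta\le1).
\]
A function $f(t,x)$ is called \emph{regular} if $\nabla^kf$ and $\partial_t\nabla^kf$ are bounded and continuous for all $k\ge0$.

\subsection{The assumptions}\label{sec:ass}

\paragraph{Assumption A (enhanced drift).} There are $b_n\in C_TC_b^\infty(\R^d;\R^d)$ with $b_n\to b$ in $C_T\cC^{-\alpha}$, such that $B_n^{ij}:=J^T(\partial_jb_n^i)\odot b_n^j$ converges in $C_T\cC^{1-2\alpha}$ to some $B^{ij}$ for all $i,j$.

\medskip\noindent
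This is Assumption A of \cite{BPSV}. We fix such a sequence. Constants that depend on $b$ may depend on the sequence, but never on $n$.

\paragraph{Assumption H (Hamiltonian).} On each set $[0,T]\times\R^d\times\{|y|+|p|\le R\}$, the function $H(t,x,y,p)$ is uniformly continuous, and uniformly Lipschitz in $p$. There are a constant $C_0$ and a continuous function $H_0(t,x,p)$ such that
\begin{gather*}
|H(t,x,0,0)|\le C_0,\qquad |H(t,x,y,p)-H(t,x,y',p)|\le C_0|y-y'|,\\
|H(t,x,0,p)-H_0(t,x,p)|\le C_0(1+|p|^2).
\end{gather*}

\paragraph{Assumption V (convex).} Here $m=2\le\kappa$. The function $H_0$ is convex in $p$, $|H_0|\le C(1+|p|^\kappa)$, and
\[
|H_0(t,x,p)-H_0(t,x',p)|\le C\big(1+|p|^2+|x-x'|\,|p|^3\big)\qquad\text{for }|x-x'|\le1 .
\]
The last condition is due to Barles; see \cite[Section 1]{LN}.

\paragraph{Assumption G (coercive).} Here $2<m\le\kappa$. There is a convex $G:\R^d\to[0,\infty)$ with
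\[
C^{-1}|p|^m-C\le G(p)\le C(1+|p|^\kappa),\qquad G(2p)\le C(1+G(p)).
\]
The function $H_0$ is locally Lipschitz in $p$. There is a modulus of continuity $\omega$ such that, for all $t,x,x'$, all $e\in\R^d$ and almost all $p$,
\begin{align}
&|H_0(t,x,p)|\le C(1+G(p)),\qquad e\cdot\nabla_pH_0(t,x,p)\le C(1+G(p)+G(e)),\tag{G1}\\
&p\cdot\nabla_pH_0(t,x,p)-H_0(t,x,p)\ge C^{-1}G(p)-C,\tag{G2}\\
&|H_0(t,x,p)-H_0(t,x',p)|\le\omega(|x-x'|)(1+G(p)).\tag{G3}
\end{align}

\begin{remark}\label{rem:ex}
The quadratic case of the main results of \cite{BPSV} satisfies Assumptions H and V with $H_0=0$. The convex case satisfies them with $H_0=H$ and $\kappa=3$. Indeed, the oscillation in $x$ allowed there is at most $C|x-x'|^s(1+|p|^{2+s})$ for some $s\in(0,1]$, and $(|x-x'||p|)^s\le1+|x-x'||p|$.

Next let $G(p)=|p|^\kappa$ or $G(p)=\sum_i|p_i|^{\kappa_i}$, with exponents larger than $2$. Any $H_0$ that is convex in $p$ and satisfies $C^{-1}G-C\le H_0\le C(1+G)$ obeys (G1) and (G2). This follows, with $s>0$ small, from the convexity inequalities
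\[
e\cdot\nabla_pH_0(p)\le H_0(p+e)-H_0(p),\qquad (1-s)\big(p\cdot\nabla_pH_0(p)-H_0(p)\big)\ge sH_0(p)-H_0(sp).
\]
A nonconvex example with $m=\kappa$ is $a(t,x,p/|p|)\,|p|^\kappa$, where $a$ is uniformly continuous, lies between two positive constants and is uniformly Lipschitz in its last argument.
\end{remark}

\subsection{Paracontrolled and viscosity solutions}

Let Assumptions A and H hold, and let $4/3<\gamma'<\gamma<2-\alpha$. We use the following linear result.

\begin{itemize}
\item[(F1)] For $\bar\varphi\in\cC^\gamma$ and $g\in C_TL^\infty$, the equation $(\partial_t+\frac12\Delta+b\cdot\nabla)\varphi=g$, $\varphi(T)=\bar\varphi$, has a unique paracontrolled solution. As an element of $C_T\cC^{\gamma'}$, it depends continuously on $(\bar\varphi,g,b,B)$. For $(b_n,B_n)$ it is the usual mild solution. See \cite[Theorem 3.10]{CC}.
\end{itemize}

A \emph{paracontrolled solution} of \eqref{eq:HJB} on $[t_1,T]$ is a function $h$ that solves this linear equation on $[t_1,T]$ with $g=-H(\cdot,h,\nabla h)$. Following \cite{BPSV}, a \emph{test function} is a solution $\varphi$ of the linear equation with $g\in C_TC_b$. A continuous function $h$ with $h(T)=\bar h$ is a \emph{viscosity solution} if $g+H(\cdot,h,\nabla\varphi)\ge0$ at every strict local maximum of $h-\varphi$ with $t<T$, and the reverse inequality holds at every such strict local minimum. We need two further facts.

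\begin{itemize}
\item[(F2)] For $\bar h\in\cC^\gamma$ there is a unique local paracontrolled solution of \eqref{eq:HJB}. It is global if its $W^{1,\infty}$ norm obeys a bound independent of the interval of existence \cite[Proposition A.6]{BPSV}.
\item[(F3)] The viscosity inequalities also hold at non-strict local extrema \cite[Corollary 5.3]{BPSV}. If a bounded viscosity solution and a paracontrolled solution are ordered at time $T$, then they are ordered at all times \cite[Proposition 3.4]{BPSV}.
\end{itemize}

\section{Reduction to smooth drifts}\label{sec:reduction}

The results of this section need neither convexity nor a growth condition.

\begin{proposition}\label{prop:red}
Under Assumptions A and H, let $h$ be a paracontrolled solution of \eqref{eq:HJB} on $[t_1,T]$.
\begin{enumerate}
\item There are regular functions $h_n$ such that, uniformly on $[t_1,T]\times\R^d$,
\[
h_n\to h,\qquad\nabla h_n\to\nabla h,\qquad\big(\partial_t+\tfrac12\Delta+b_n\cdot\nabla\big)h_n+H(\cdot,h_n,\nabla h_n)\to0 .
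\]
\item We have $\|h\|_\infty\le e^{C_0T}(\|\bar h\|_\infty+C_0T)$. If $h'$ is a paracontrolled solution with terminal value $\bar h'$, then $\|h-h'\|_\infty\le e^{C_0T}\|\bar h-\bar h'\|_\infty$.
\item The function $h$ is a viscosity solution.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $-H(\cdot,h,\nabla h)$ is bounded and uniformly continuous. Mollify it and $\bar h$ in space, and let $h_n$ solve the linear equation with these data and with drift $b_n$. The first claim follows from (F1), applied with a slightly smaller $\gamma$.

We can write $H(\cdot,h_n,\nabla h_n)=H(\cdot,0,0)+c_nh_n+V_n\cdot\nabla h_n$, where $|c_n|\le C_0$ and $V_n$ is bounded. The maximum principle then gives the bound on $h$. The same argument applies to $h_n-h_n'$.

Finally, let $\varphi$ be a test function with right-hand side $g$, and let $h-\varphi$ have a strict local maximum at $(t_0,x_0)$, $t_0<T$. Let $\varphi_n$ solve the equation of $\varphi$ with drift $b_n$. It is a mild solution of the backward heat equation with a bounded continuous source, and hence a viscosity solution in the classical sense. By (F1), $h_n-\varphi_n$ has local maxima at points tending to $(t_0,x_0)$. At these points $(\partial_t+\frac12\Delta+b_n\cdot\nabla)h_n\le g$. In the limit we get $-H(\cdot,h,\nabla h)\le g$ at $(t_0,x_0)$, where $\nabla h=\nabla\varphi$. Minima are treated in the same way.
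\end{proof}

\section{Zvonkin's transform at a given frequency}\label{sec:zvonkin}

From here to the end of Section~\ref{sec:coercive} we reverse time, also in $H_0$, and put
\[
\cL=\partial_t-\tfrac12\Delta-b_n(T-t,\cdot)\cdot\nabla .
\]
All constants and all $o(\cdot)$ terms are uniform in $n$. Compositions and inverses act on the space variable only. If $\Phi-\mathrm{id}$ is regular and $\sigma=\nabla\Phi=(\partial_j\Phi^i)_{ij}$, the chain rule gives
\begin{equation}\label{eq:chain}
\nabla(v\circ\Phi)=\sigma^T\nabla v,\qquad
\cL(v\circ\Phi)=\partial_tv-\tfrac12\sigma\sigma^T:\nabla^2v+\cL\Phi\cdot\nabla v,
\end{equation}
with the derivatives of $v$ evaluated at $(t,\Phi(t,x))$. We start from the usual Zvonkin transform, whose optimal regularity is proved in the Appendix.

\begin{lemma}\label{lem:u}
There are $\lambda>0$, independent of $n$, and a regular $u$ such that $\Phi=\mathrm{id}+u$ satisfies $\cL\Phi=-\lambda u$. Moreover $\|u\|_\infty\le C$, $\|\nabla u\|_\infty\le1/2$, and for $|x-x'|+|t-t'|^{1/2}\le\ell$,
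\begin{equation}\label{eq:little}
|\nabla u(t,x)-\nabla u(t',x')|=o(\ell^{1-\alpha}),\qquad|u(t,x)-u(t',x)|=o(\ell^{2-\alpha})\qquad(\ell\to0).
\end{equation}
\end{lemma}

We now undo this transform at all scales larger than $1/N$.

\begin{proposition}\label{prop:Z}
There are positive numbers $\eps_N\to0$ and, for all large real $N$, maps $\Phi_N$ such that $\Phi_N-\mathrm{id}$ is regular and
\begin{equation}\label{eq:Z}
N^2\|\Phi_N-\mathrm{id}\|_\infty+N\|\nabla\Phi_N-I\|_\infty+\|\cL\Phi_N\|_\infty\le\eps_NN^\alpha,\qquad\sup_t\,[\nabla\Phi_N(t)]_{1/3}\le C.
\end{equation}
In particular, $\Phi_N(t,\cdot)$ is a diffeomorphism for large $N$.
\end{proposition}

\begin{proof}
Let $\Psi=\Phi^{-1}$, extended constantly in time outside $[0,T]$. We have $\nabla\Psi=(\nabla\Phi)^{-1}\circ\Psi$ and $\|\Psi(t)-\Psi(t')\|_\infty\le2\|u(t)-u(t')\|_\infty$, so $\Psi$ also satisfies \eqref{eq:little}. Let $\Psi_N$ be the mollification of $\Psi$ with an even product kernel, at scale $N^{-2}$ in time and $N^{-1}$ in space. By \eqref{eq:little},
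\[
N^2\|\Psi_N-\Psi\|_\infty+N\|\nabla\Psi_N-\nabla\Psi\|_\infty+\|\nabla^2\Psi_N\|_\infty+\|\partial_t\Psi_N\|_\infty=o(N^\alpha).
\]
Put $\Phi_N=\Psi_N\circ\Phi$. Then $\Phi_N-\mathrm{id}=(\Psi_N-\Psi)\circ\Phi$, which gives the first two bounds. The third follows from \eqref{eq:chain}, since $\cL\Phi$ is bounded. The last holds because $1-\alpha>1/3$.
\end{proof}

\begin{lemma}\label{lem:lin}
For regular $f$, $s<t$ and $\theta\in[0,1]$,
\[
\|\nabla f(t)\|_\infty\le C(t-s)^{\frac{\theta-1}2}[f(s)]_\theta+C\int_s^t(t-r)^{-1/2}\|\cL f(r)\|_\infty\,dr .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chain} and Lemma~\ref{lem:u}, the function $v=f\circ\Phi^{-1}$ solves a uniformly parabolic equation with source $(\cL f)\circ\Phi^{-1}$. Its coefficients are bounded and H\"older continuous, uniformly in $n$, and it has no zero-order term. The fundamental solution therefore has integral one in $y$ and satisfies
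\[
|\nabla_x\Gamma(t,x;s,y)|\le C(t-s)^{-(d+1)/2}e^{-c|x-y|^2/(t-s)};
\]
see \cite[Chapter IV, \S13]{LSU}. To estimate $\nabla v(t,x)$, subtract the constant $v(s,x)$ from $v$ and use this bound in Duhamel's formula.
\end{proof}

\section{A priori Lipschitz estimates}\label{sec:lip}

\begin{theorem}\label{thm:apriori}
Let $H_0$ satisfy Assumption V or G, and let \eqref{eq:gap} hold. Let $K\ge1$ and $T'\le T$, and let $h$ be regular on $[0,T']\times\R^d$ with
\begin{equation}\label{eq:ineq}
|h|\le K,\qquad|\cL h-H_0(t,x,\nabla h)|\le K(1+|\nabla h|^2).
\end{equation}
Then $\|\nabla h(t)\|_\infty\le Ct^{-\mu}$ for every $\mu>1/m$, where $C=C(T,K,b,H_0,\mu)$.
\end{theorem}

The proof contains two doubling arguments. In each, we make the supremum attained by subtracting $\iota\sqrt{1+|x|^2}$, and we let $\iota\to0$ with all other parameters fixed. This changes the derivatives at the maximum by $O(\iota)$. Since $H_0$ is Lipschitz in $p$ on bounded sets, uniformly in $(t,x)$, the resulting errors are $O(\iota)$, and we omit them.

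\subsection{Convex Hamiltonians}

Here Assumption V holds, and \eqref{eq:gap} reads $\kappa(2\alpha-1)\le2\alpha$.

\begin{lemma}\label{lem:holder}
For every $\theta<1$ sufficiently close to $1$, we have $[h(t)]_\theta\le C_\theta t^{-\theta/2}$.
\end{lemma}

\begin{proof}
Let $w=e^h$, so that $\cL w=w\cL h-\frac12w|\nabla h|^2$. Define $\delta\in(0,1/10)$ by $2^{-\theta}=\frac12+4\delta$, and put $\Lambda=8/\delta$. For a constant $A\ge1$ to be chosen and $\ell\le1$, let
\[
\Omega(s,\ell)=\ell\vee\sup\big\{e^{A(w(t,x)-w(t,y))}-1:\ t\in[s,T'],\ |x-y|\le\ell\big\}.
\]
We claim that there is $\ell_0>0$ such that
\begin{equation}\label{eq:decay}
\Omega(s+\Lambda\ell^2,\ell/2)\le2^{-\theta}\,\Omega(s,\ell)\qquad\text{for }\ell\le\ell_0 .
\end{equation}
This implies the lemma. Indeed, take $\ell=c\sqrt t$ with $c\sqrt T\le\ell_0$ and $\frac43\Lambda c^2\le1$. Iterating from $s=0$ gives $\Omega(t,2^{-j}\ell)\le C2^{-j\theta}$ for all $j\ge0$.

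\medskip\noindent\textbf{Step 1: the test function.}
Take $N=\ell^{-1/\alpha}$, with $\ell$ so small that $\|\nabla\Phi_N-I\|_\infty\le\delta$. Put $v=w\circ\Phi_N^{-1}$ and $\sigma=\nabla\Phi_N\circ\Phi_N^{-1}$. By \eqref{eq:chain}, \eqref{eq:Z} and \eqref{eq:ineq},
\begin{equation}\label{eq:v}
\Big|\partial_tv-\tfrac12\sigma\sigma^T:\nabla^2v-vH_0\Big(t,\Phi_N^{-1},\frac{\sigma^T\nabla v}v\Big)\Big|\le C(1+|\nabla v|^2)+\frac{\eps_N}\ell|\nabla v| .
\end{equation}
Fix $t_1\in[s+\Lambda\ell^2,T']$, and write $\Omega=\Omega(s,\ell)$ and $\xi=r/\ell$. For $t\in[t_1-\Lambda\ell^2,t_1]$ and $0\le\xi\le1-\delta$, define
\[
g(t,r)=3\delta+\xi-\delta\xi^{3/2}+\frac{t_1-t}{\Lambda\ell^2},\qquad\psi=\frac1A\log(1+\Omega g).
\]
Then $2\delta+\xi\le g\le3$ and $\frac12\le\ell g_r\le1$. Using $\Omega\ge\ell$ and $\log(1+a)\ge a/(1+a)$, we find
\begin{equation}\label{eq:psi}
\psi_r\ge\frac1{8A},\qquad\psi\ge(\delta\ell+r)\psi_r,\qquad\psi_t\ge-\frac{\delta\psi_r}{4\ell},\qquad\psi_{rr}\le-A\psi_r^2-\frac{3\delta\psi_r}{4\ell\,\xi^{1/2}} .
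\end{equation}
It suffices to prove that $v(t,x)-v(t,y)\le\psi(t,|x-y|)$ on this range. For then $\Phi_N$ sends points at distance at most $\ell/2$ to points with $\xi\le(1+\delta)/2$, where $g(t_1,r)\le\frac12+4\delta$, and \eqref{eq:decay} follows.

The desired inequality holds for $x=y$. It also holds for $t=t_1-\Lambda\ell^2$ and for $\xi=1-\delta$, because there $g\ge1$ and the preimages of $x,y$ are at distance at most $\ell$. If it fails, then $v(t,x)-v(t,y)-\psi(t,|x-y|)$ has a positive maximum away from these sets. At that point put $r=|x-y|$ and $e=(x-y)/r$, and let the indices $1,2$ denote evaluation at $(t,x)$ and $(t,y)$. We have
\[
v_1-v_2>\psi,\qquad\nabla v_1=\nabla v_2=\psi_re,\qquad\partial_tv_1-\partial_tv_2\ge\psi_t .
\]

\noindent\textbf{Step 2: the second-order terms.}
For all $a,a'\in\R^d$, maximality gives
\[
\nabla^2v_1\,a\cdot a-\nabla^2v_2\,a'\cdot a'\le\Big(\psi_{rr}\,e\otimes e+\frac{\psi_r}r(I-e\otimes e)\Big)(a-a')\cdot(a-a').
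\]
Choose an orthonormal basis $(e_i)$ such that $(\sigma_1+\sigma_2)e_1$ is parallel to $e$. We apply the inequality to $(a,a')=(\sigma_1e_1,-\sigma_2e_1)$ and to $(\sigma_1e_i,\sigma_2e_i)$ for $i\ge2$, and we add the results. Since $|(\sigma_1+\sigma_2)e_1|^2\ge2$ and $|\sigma_1-\sigma_2|\le Cr^{1/3}$,
\begin{equation}\label{eq:second}
\tfrac12\big(\sigma_1\sigma_1^T:\nabla^2v_1-\sigma_2\sigma_2^T:\nabla^2v_2\big)\le\psi_{rr}+Cr^{-1/3}\psi_r .
\end{equation}

\noindent\textbf{Step 3: the Hamiltonian.}
Let $p_i=\psi_r\sigma_i^Te$, so that $|p_1-p_2|\le2\eps_NN^{\alpha-1}\psi_r$. We first evaluate both Hamiltonians at the same space point. By Assumption V this costs $C(1+\psi_r^2+r\psi_r^3)$, which is at most $C(1+\psi_r^2)$ because $r\psi_r\le\psi<e^K$. Next, convexity and the bound $v_1-v_2\ge\delta\ell\psi_r$ give
\begin{align*}
v_1H_0\Big(\frac{p_1}{v_1}\Big)-v_2H_0\Big(\frac{p_2}{v_2}\Big)&\le(v_1-v_2)H_0\Big(\frac{p_1-p_2}{v_1-v_2}\Big)\\
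&\le C+C(\delta\ell)^{1-\kappa}(\eps_NN^{\alpha-1})^\kappa\psi_r
=C+C\delta^{1-\kappa}\eps_N^\kappa\,\ell^{\,2-\kappa(2\alpha-1)/\alpha}\,\frac{\psi_r}\ell .
\end{align*}
By \eqref{eq:gap}, the exponent $2-\kappa(2\alpha-1)/\alpha$ is nonnegative. Combining this with \eqref{eq:v} and \eqref{eq:second}, we obtain
\[
\psi_t\le\psi_{rr}+Cr^{-1/3}\psi_r+C_*(1+\psi_r^2)+C\big(\eps_N+\delta^{1-\kappa}\eps_N^\kappa\big)\frac{\psi_r}\ell,
\]
where $C_*\ge1$ does not depend on $A$. Choose $A=C_*$, insert \eqref{eq:psi} and multiply by $\ell\xi^{1/2}/\psi_r$. The result is
\[
\frac\delta2\le C\ell^{2/3}+8A^2\ell+C\big(\eps_N+\delta^{1-\kappa}\eps_N^\kappa\big),
\]
which is false for small $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori} under Assumption V]
Let $t_0$ maximise $t^\mu\|\nabla h(t)\|_\infty$, and put $M=\|\nabla h(t_0)\|_\infty$. We may assume that $M\ge1$ and $M^2t_0\ge2$, since otherwise $t_0^\mu M\le C$. For $\vartheta\in(0,1)$ let $\tau=\vartheta^2M^{2-2\kappa}\le t_0/2$. On $[t_0-\tau,t_0]$ we have $|\nabla h|\le2^\mu M$, and hence $|\cL h|\le CM^\kappa$. Lemmas~\ref{lem:lin} and~\ref{lem:holder} give
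\[
M\le C_{\theta,\vartheta}\,M^{(\kappa-1)(1-\theta)}t_0^{-\theta/2}+C\vartheta M .
\]
Take $\vartheta$ small and $\theta$ close to $1$. Since $\mu>1/2$, it follows that $M\le Ct_0^{-\mu}$.
\end{proof}

\subsection{Coercive Hamiltonians}\label{sec:coercive}

Now Assumption G holds. Convexity and the doubling bound give $G(p+e)\le C(1+G(p)+G(e))$. After mollifying $G$ and multiplying it by a constant, we may therefore assume that $G$ is smooth and $G(0)\le1$. For $E\ge1$ we write
\[
\cK_E=\{f\in C_b^\infty(\R^d):G(\nabla f)\le E\},\qquad N=E^{1-1/\kappa},\qquad\beta=1-\frac2\kappa\in(0,1).
\]
Thus $E/N=E^{1/\kappa}$ and $E/N^2=E^{-\beta}$. The class $\cK_E$ contains $0$, and by Jensen's inequality it is invariant under $P_t$. If $G(p)\le E$, then
\begin{equation}\label{eq:geom}
|p|\le CE^{1/m}\le CEN^{-\alpha},\qquad|\nabla G(p)|+|\nabla_pH_0(t,x,p)|\le CN .
\end{equation}
The inequality $E^{1/m}\le EN^{-\alpha}$ is exactly \eqref{eq:gap}. The gradient bounds follow from (G1) and from $e\cdot\nabla G(p)\le G(p+e)$, applied to all $e$ with $|e|=E^{1/\kappa}$.

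For $\eta\in(0,1)$, let $H^\eta$ be the mollification of $H_0$ with even kernels, at scale $\eta$ in $x$ and at scale $1$ in $p$. It satisfies (G1) and (G2) with constants independent of $\eta$. Indeed, by \eqref{eq:geom} the additional term in (G2) is $O((1+G)^{1-1/\kappa})$. Moreover,
\begin{equation}\label{eq:Heta}
|H^\eta-H_0|\le C\omega(\eta)(1+G)+C(1+G)^{1-1/\kappa},\qquad|\nabla_xH^\eta|\le C\eta^{-1}(1+G).
\end{equation}
We will compare $h$ with solutions of
\begin{equation}\label{eq:ref}
\partial_tw=\tfrac12\Delta w+H^\eta(t,x,\nabla w).
\end{equation}
The first lemma is a Bernstein estimate. It says that data at distance $\rho$ from $\cK_E$ are brought into $\cK_{CE}$ within time $\rho/E$.

\begin{lemma}\label{lem:bern}
There are $A_0\ge1$, independent of $\eta$, and $E_0(\eta)$ such that the following holds. Let $E_0\le E\le E'$, $0<\rho\le3K$, $\tau=\rho/E$ and $[s,s+\tau]\subset[0,T]$. Let $f_0\in\cK_E$ and $f\in\cK_{E'}$ satisfy $\|f-f_0\|_\infty\le\rho$. Then \eqref{eq:ref} has a regular solution on $[s,s+\tau]$ with $w(s)=f$. It satisfies $w(t)\in\cK_{A_0E'}$ for all $t$, and $w(s+\tau)\in\cK_{A_0E}$.
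\end{lemma}

\begin{proof}
A regular solution exists for as long as its gradient is bounded, so it is enough to prove the bounds. Let $\bar f(t)=P_{t-s}f_0\in\cK_E$. Since $|H^\eta(t,x,\nabla\bar f)|\le CE$, the maximum principle gives $|w-\bar f|\le C'\rho$. Put
\[
k=\bar f-w+(C'+1)\rho\in[\rho,C\rho],\qquad Q=G(\nabla w),\qquad\cM=\partial_t-\tfrac12\Delta-\nabla_pH^\eta(t,x,\nabla w)\cdot\nabla .
\]
We use (G2), and (G1) with $e=\nabla\bar f/\delta$ for a small fixed $\delta$. As $G(e)\le C_\delta E$, this gives
\[
\cM k=\nabla w\cdot\nabla_pH^\eta-H^\eta-\nabla\bar f\cdot\nabla_pH^\eta\ge cQ-CE .
\]
Differentiating \eqref{eq:ref} and using the convexity of $G$, \eqref{eq:geom} and \eqref{eq:Heta}, we get
\[
\cM Q\le\nabla G(\nabla w)\cdot\nabla_xH^\eta\le C\eta^{-1}(1+Q)^{2-1/\kappa}.
\]

Let $\psi(t)=A/(t-s+\rho/E')$ with $A\ge2$, and let $Y=Q-\psi k$. Then $Y(s)\le0$. On the set $\{Y>0\}$ we have $Q>\psi k\ge AE/2$, and so
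\[
\cM Y=\cM Q-\psi\,\cM k+\frac{\psi^2k}A\le C\eta^{-1}Q^{2-1/\kappa}-\psi\Big(cQ-CE-\frac QA\Big)\le C\eta^{-1}Q^{2-1/\kappa}-\frac c2\psi Q
\]
for a large $A$ that does not depend on $\eta$. Consider a time interval starting at $s$ on which $Q\le2\psi k$. There $\psi\ge Q/(CK)$. If $E_0(\eta)$ is large, we obtain $\cM Y\le0$ on $\{Y>0\}$, and the maximum principle improves the bound to $Q\le\psi k$. By continuity in time, $Q\le\psi k\le CA\rho/(t-s+\rho/E')$ throughout. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:pert}
For every $\delta>0$ there are $\eta$ and $E_0$ such that the following holds for $E\ge E_0$. If $w$ is a regular solution of \eqref{eq:ref} on $[s,s+\tau]\subset[0,T']$ with $G(\nabla w)\le E$, then
\[
\|(h-w)(s+\tau)\|_\infty\le\|(h-w)(s)\|_\infty+\delta(E\tau+E^{-\beta}).
\]
\end{lemma}

\begin{proof}
Let $v=h\circ\Phi_N^{-1}$, $\sigma=\nabla\Phi_N\circ\Phi_N^{-1}$ and $\Lambda=EN^{2-2\alpha}/\eps_N$. Consider
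\[
\Theta(t,x,y)=v(t,x)-w(t,y)-\frac\Lambda2|x-y|^2-\delta E(t-s).
\]
Suppose that $\Theta$ has a maximum with $t>s$. At that point
\[
p:=\nabla v(t,x)=\nabla w(t,y)=\Lambda(x-y),\qquad G(p)\le E .
\]
By \eqref{eq:Z} and \eqref{eq:geom}, we have $|\Phi_N^{-1}(t,x)-y|\le C\eps_NN^{\alpha-2}$ and $|\sigma^Tp-p|\le C\eps_NE/N$. Testing the Hessian of $\Theta$ with the vectors $(\sigma e_i,e_i)$, for an orthonormal basis $(e_i)$, gives
\[
\sigma\sigma^T:\nabla^2v(t,x)-\Delta w(t,y)\le C\Lambda|\sigma-I|^2\le C\eps_NE .
\]
The remaining drift contributes at most $\eps_NN^\alpha|p|\le C\eps_NE$. Therefore
\[
\delta E\le\partial_tv-\partial_tw\le C\eps_NE+CE^{2/m}+H_0\big(t,\Phi_N^{-1}(t,x),\sigma^Tp\big)-H^\eta(t,y,p).
\]
On the segment from $p$ to $\sigma^Tp$ we have $G\le CE$. By \eqref{eq:geom}, replacing $\sigma^Tp$ by $p$ thus costs at most $C\eps_NE$. Using (G3), \eqref{eq:Heta} and $m>2$, we conclude that $\delta\le C\omega(\eta)+o(1)$ as $E\to\infty$. This is false for small $\eta$ and large $E$.

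It follows that $\Theta$ is bounded by its supremum at time $s$. That supremum is at most
\[
\|(v-w)(s)\|_\infty+\frac{\|\nabla w\|_\infty^2}{2\Lambda}\le\|(v-w)(s)\|_\infty+C\eps_NE^{-\beta}.
\]
The same argument applies with the roles of $v$ and $w$ exchanged. Finally, $\|w\circ\Phi_N-w\|_\infty\le C\eps_NE^{-\beta}$, so at each time $\|v-w\|_\infty$ and $\|h-w\|_\infty$ differ by at most this amount.
\end{proof}

We measure the regularity of $h$ by
\[
D(t,E)=\inf_{f\in\cK_E}\|h(t)-f\|_\infty\le K .
\]

\begin{proposition}\label{prop:D}
For all $q\ge1$ and $\delta>0$ there is a constant $C_{q,\delta}$ such that
\[
D(t,E)\le C_{q,\delta}(tE)^{-q}+\delta E^{-\beta}\qquad\text{for all }t\in(0,T'],\ E\ge1 .
\]
\end{proposition}

\begin{proof}
Let $S\ge0$ be the smallest number for which
\[
D(t,E)\le Z(t,E):=S(tE)^{-q}+\delta E^{-\beta}
\]
holds for all $t$ and $E$. It is finite, because $h$ is regular and so $D$ vanishes for large $E$. We will show that $D\le Z/2$ whenever $tE\ge R$, with $R$ independent of $h$. Since $D\le KR^q(tE)^{-q}$ for $tE<R$, this yields $S\le\max(S/2,KR^q)$, which proves the proposition.

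Choose $L\ge1$ with $2^qL^{-\beta}\le1/4$. Then choose $\delta'>0$ with $\delta'\big(3A_0^2L(2A_0)^q+1/\delta\big)\le1/4$, and take $\eta$ from Lemma~\ref{lem:pert} for $\delta'$. Finally take $R\ge6KA_0$ so large that $R/(TA_0)$ exceeds $1$ and the thresholds $E_0$ of both lemmas. For $tE\ge R$ put
\[
\rho=3\min\{K,Z(t/2,E/A_0)\},\qquad\tau=\frac{A_0\rho}E\le\frac t2,\qquad s=t-\tau .
\]
We have $D(s,LE)\le D(s,E/A_0)\le\rho/3$. Hence there are $f_0\in\cK_{E/A_0}$ and $f\in\cK_{LE}$ with $\|f-f_0\|_\infty\le\rho$, and with $\|h(s)-f\|_\infty$ as close to $D(s,LE)$ as we wish. Let $w$ be the solution from Lemma~\ref{lem:bern}. Then $w(t)\in\cK_E$, and $G(\nabla w)\le A_0LE$ on $[s,t]$. Lemma~\ref{lem:pert}, applied at level $A_0LE$, gives
\[
D(t,E)\le Z(t/2,LE)+\delta'\big(A_0^2L\rho+E^{-\beta}\big).
\]
Since $q>\beta$, we have $Z(t/2,LE)\le2^qL^{-\beta}Z(t,E)$ and $\rho\le3(2A_0)^qZ(t,E)$. Also $E^{-\beta}\le Z(t,E)/\delta$. By the choice of $L$ and $\delta'$, we obtain $D(t,E)\le Z(t,E)/2$.
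\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori} under Assumption G]
Put $a=m\mu>1$. Let $t_0$ maximise $t^a\|G(\nabla h(t))\|_\infty$, and let $E=\|G(\nabla h(t_0))\|_\infty$. It suffices to bound $t_0^aE$. We may assume that $E\ge2$ and $t_0^aE\ge1$, and it is then enough to bound $E$. All $o(\cdot)$ terms below refer to $E\to\infty$ and are uniform in $h$.

For $\vartheta\in(0,1/2)$ let $s=t_0-\vartheta^2N^{-2}$. Since $N^{-2}\le E^{-1}\le t_0$, we have $s\ge t_0/2$. On $[s,t_0]$ we therefore have $G(\nabla h)\le2^aE$ and $|\cL h|\le CE$. Moreover $sE\ge\frac12E^{1-1/a}$. Proposition~\ref{prop:D}, with $q(1-1/a)>\beta$ and $\delta$ arbitrarily small, provides $f\in\cK_{E/2}$ with $\|h(s)-f\|_\infty=o(E/N^2)$.

Let $F(t)=(P_{t-s}f)\circ\Phi_N(t)$. By \eqref{eq:geom}, $|\nabla P_{t-s}f|\le CEN^{-\alpha}$ and $|\nabla^2P_{t-s}f|\le CEN^{-\alpha}(t-s)^{-1/2}$. Thus \eqref{eq:chain} and \eqref{eq:Z} give
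\[
\|(h-F)(s)\|_\infty=o\Big(\frac E{N^2}\Big),\qquad|\cL F(t)|\le C\eps_N\Big(E+\frac E{N\sqrt{t-s}}\Big),
\]
as well as $|\nabla F-(\nabla P_{t-s}f)\circ\Phi_N|\le C\eps_NE/N$. We apply Lemma~\ref{lem:lin} to $h-F$ with $\theta=0$, and find
\[
\big\|\nabla h(t_0)-(\nabla P_{t_0-s}f)\circ\Phi_N(t_0)\big\|_\infty\le\Big(C\vartheta+\frac{o(1)}\vartheta\Big)\frac EN .
\]
Both vector fields take values in the convex set $\{G\le E\}$, on which $|\nabla G|\le CN$. The second takes values in $\{G\le E/2\}$. Hence
\[
E\le\frac E2+\Big(C\vartheta+\frac{o(1)}\vartheta\Big)E .
\]
For a small fixed $\vartheta$, this is impossible when $E$ is large.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\bar h\in\cC^\gamma$, and let $h$ be a paracontrolled solution on $[t_1,T]$. After time reversal, the functions $h_n$ of Proposition~\ref{prop:red} satisfy \eqref{eq:ineq} for large $n$, with $K=K(T,\|\bar h\|_\infty,H)$. Theorem~\ref{thm:apriori} and the limit $n\to\infty$ give \eqref{eq:mainest} on $[t_1,T]$.

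In reversed time, let $X(t)=\sup_{r\le t}\|\nabla h_n(r)\|_\infty$. Lemma~\ref{lem:lin} with $\theta=1$ shows that
\[
X(t)\le CX(0)+C\sqrt t\,(1+X(t)^\kappa).
\]
By continuity, $X\le CX(0)+1$ up to a time $t_*>0$ that depends on $\bar h$ only through $\|\bar h\|_{W^{1,\infty}}$. Together with \eqref{eq:mainest}, this proves \eqref{eq:mainlip} with a constant independent of $t_1$. By (F2) the solution is global, and by Proposition~\ref{prop:red} it is a viscosity solution.

Now let $\bar h$ be bounded and uniformly continuous, and let $\bar h_k$ be its mollifications. By Proposition~\ref{prop:red}, the corresponding global solutions $h^k$ converge uniformly to a function $h$. The limit inherits \eqref{eq:mainest}, and also \eqref{eq:mainlip} if $\bar h$ is Lipschitz. Every strict local extremum of $h-\varphi$ is a limit of local extrema of $h^k-\varphi$, so $h$ is a viscosity solution by (F3). Again by (F3), any bounded viscosity solution lies between the paracontrolled solutions with terminal values $\bar h_k\pm\|\bar h_k-\bar h\|_\infty$. Both of these converge to $h$, which proves uniqueness.
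\end{proof}

\section{Gradient blow-up}\label{sec:blowup}

We return to the original direction of time. We will prescribe a solution that steepens in $x_1$ and oscillates in $x_2$, and then read off the drift from the equation. The oscillation is chosen so that the unbounded part of the drift has mean zero in $x_2$.

\begin{lemma}\label{lem:U}
Let $0<\theta<1$ and $z>2$. There is a smooth function $U$ on $([0,\infty)\times\R)\setminus\{0\}$ such that $U(\lambda^zt,\lambda x)=\lambda^\theta U(t,x)$ for $\lambda>0$, and $U_x>0>U_t$.
\end{lemma}

\begin{proof}
For $U=t^{\theta/z}W(x/t^{1/z})$, the two inequalities read $W'>0$ and $\xi W'>\theta W$. They hold for $W_-(\xi)=-(1+|\xi|^z)^{\theta/z}$ on $\xi<0$, and for $W_+(\xi)=\xi^\theta-\xi^{\theta-z}$ on $\xi>0$. These profiles correspond to $U=-(t+|x|^z)^{\theta/z}$ and $U=x^\theta-tx^{\theta-z}$. Both are smooth and satisfy the strict inequalities up to $t=0$.

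Consider the line through $(-1,W_-(-1))$ with a small positive slope. On $[-1,1]$ it is negative and satisfies both inequalities. It meets the graph of $W_+$ over $(0,1)$, since $W_+(0+)=-\infty$ and $W_+(1)=0$. Join $W_-$ to $W_+$ along this line. The inequalities are strict and affine in $W'$, so they persist when the two corners are smoothed in small neighbourhoods.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Since \eqref{eq:gap} fails, $\kappa>m$. We may assume that $\kappa_1=\min_i\kappa_i\le m$ and $\kappa_2=\kappa$. All functions below depend only on $(t,x_1,x_2)$, and $U$ is evaluated at $(t,x_1)$.

\medskip\noindent\textbf{Step 1: the exponents.}
For $z>2$ and $\frac{m-2}{m-1}<\theta<1$, put
\[
\nu=(z-\theta)\Big(1-\frac1\kappa\Big),\qquad a=\frac{z-1}\nu .
\]
As $(z,\theta)\to(2,\frac{m-2}{m-1})$, the number $a$ tends to $(1-1/m)/(1-1/\kappa)$, which lies in $(1/2,\alpha)$. Fix $z$ and $\theta$ with $a\in(1/2,\alpha)$, and take $U$ from Lemma~\ref{lem:U}. Let
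\[
\varrho=(t+|x_1|^z)^{1/z},\qquad M=\varrho^{\theta-1},\qquad N=\varrho^{-\nu},\qquad F=-U_t-\tfrac12U_{xx}-U_x^{\kappa_1}.
\]
The function $\varrho$ is $C^2$ away from the origin, and $N^a=\varrho^{1-z}$. For $\varrho\le1$,
\begin{equation}\label{eq:scales}
M^{\kappa_1-1}\le\varrho^{-1}\le N^a,\qquad\varrho^{-z}\le N^{2a}.
\end{equation}
By homogeneity, $U_x\asymp M$, $-U_t\asymp\varrho^{\theta-z}$ and $|U_{xx}|+U_x^{\kappa_1}\lesssim\varrho^{\theta-2}$. Since $z>2$, there is $\varrho_0<1\wedge T^{1/z}$ such that
\[
F\asymp\varrho^{\theta-z}=N^aM,\qquad F^{1/\kappa}\asymp N^{a-1}M\qquad\text{for }\varrho\le\varrho_0 .
\]

\noindent\textbf{Step 2: the solution.}
Take a nonnegative $\zeta\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\zeta(\cdot-j)=1$, and put $\zeta_j=\zeta(\log_2N-j)$. Let $\Gamma(s)$ be the mean in $y$ of $|\sum_j\zeta(s-j)\cos(2^jy)|^\kappa$. This function is positive, $1$-periodic and of class $C^2$. Let $\eta$ be a smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
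\[
\chi=\eta\Big(\frac{2\varrho}{\varrho_0}\Big)\Big(\frac F{\Gamma(\log_2N)}\Big)^{1/\kappa}\sum_j\zeta_j\,2^{-j}\sin(2^jx_2).
\]
Only indices $j\ge0$ occur, so $\chi$ is $2\pi$-periodic in $x_2$. For $\varrho\le\varrho_0/2$, the mean of $|\partial_2\chi|^\kappa$ in $x_2$ equals $F$. We have $|\chi|\lesssim N^{a-2}M$, and the derivatives $\partial_2$, $\partial_1$, $\partial_t$ cost factors $N$, $\varrho^{-1}$, $\varrho^{-z}$ respectively. By \eqref{eq:scales}, with constants independent of small $\varrho_0$,
\begin{equation}\label{eq:chi}
|\partial_2\chi|^\kappa+|\partial_2^2\chi|\lesssim N^aM,\qquad|\partial_1\chi|\lesssim N^{2a-2}M,\qquad|\partial_t\chi|+|\partial_1^2\chi|\lesssim N^{3a-2}M .
\end{equation}
Decrease $\varrho_0$ so that $|\partial_1\chi|\le U_x/2$, and set
\[
h=\eta(|x_1|)\,U+\big(1-\eta(|x_1|)\big)R\tanh x_1+\chi .
\]
If $R$ is large, the term in $\partial_1h$ that comes from differentiating $\eta(|x_1|)$ is nonnegative for $t\le T$. Hence $\partial_1h>0$ wherever $\varrho>0$. The function $h$ is bounded, and $\bar h=h(T)\in C_b^\infty$ because $\chi(T)=0$. On the line $x_1=0$,
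\[
\partial_1h\asymp t^{(\theta-1)/z}\longrightarrow\infty\qquad(t\downarrow0).
\]
For $t>0$, the function $h$ solves \eqref{eq:HJB} classically with the drift
\[
b=(b^1,0,\dots,0),\qquad b^1=-\frac{\partial_th+\frac12\Delta h+H(\nabla h)}{\partial_1h}.
\]

\noindent\textbf{Step 3: regularity of the drift.}
For $\varrho<\varrho_0/2$ we have $b^1=(P+Q)/\partial_1h$, where
\[
P=F-|\partial_2\chi|^\kappa-\tfrac12\partial_2^2\chi,\qquad Q=-\partial_t\chi-\tfrac12\partial_1^2\chi-\big((U_x+\partial_1\chi)^{\kappa_1}-U_x^{\kappa_1}\big).
\]
The function $P$ has mean zero in $x_2$, and $|P|+\varrho|\partial_1P|\lesssim N^aM$. By \eqref{eq:scales} and \eqref{eq:chi}, $|Q|\lesssim N^{3a-2}M$. Therefore
\[
b^1-\frac P{U_x}=\frac Q{\partial_1h}-\frac{P\,\partial_1\chi}{U_x\,\partial_1h}=O(N^{3a-2}),
\]
which tends to zero with $\varrho$, because $a<2/3$. For $|x_1|\ge2$ we have $b^1=\tanh x_1-(R/\cosh^2x_1)^{\kappa_1-1}$. Taking $j_0$ large, we can thus write
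\[
b^1=\sum_{j\ge j_0}c_j+r,\qquad c_j=\frac{\zeta_jP}{U_x},
\]
where $r$ is bounded and uniformly continuous on $[0,T]\times\R^d$.

Both $c_j$ and $\partial_1c_j$ belong to $C_TC_b$, with $\|c_j\|_\infty\lesssim2^{aj}$ and $\|\partial_1c_j\|_\infty\lesssim2^{2aj}$. In $x_2$ they have mean zero and period $4\pi2^{-j}$, so their Fourier transforms are supported in $\{|\xi|\gtrsim2^j\}$. For $s\in(a,\alpha)$ it follows that
\[
\|c_j\|_{-s}\lesssim2^{(a-s)j},\qquad\|\partial_1c_j\|_{-2s}\lesssim2^{2(a-s)j}.
\]
The series therefore converges, and it defines $b^1$ also at $t=0$. Since $\partial_1r\in C_T\cC^{-1}$ and $2s>1$, we obtain
\[
b^1\in C_T\cC^{-s},\qquad\partial_1b^1\in C_T\cC^{-2s}.
\]

\noindent\textbf{Step 4: the enhancement.}
Let $b_n$ be spatial mollifications of $b$. Then $b_n\to b$ in $C_T\cC^{-\alpha}$, and $J^T\partial_1b_n^1$ converges in $C_T\cC^{2-2\alpha}$. The only nonzero entry of $B_n$ is $J^T(\partial_1b_n^1)\odot b_n^1$. As $2-3\alpha>0$, it converges in $C_T\cC^{2-3\alpha}\subset C_T\cC^{1-2\alpha}$. Thus Assumption A holds.

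Fix $t_1>0$. On $[t_1,T]$ the drift is bounded and uniformly continuous, so $b_n\to b$ uniformly there. Let $h_n$ solve the linear equation with drift $b_n$, right-hand side $-H(\nabla h)$ and terminal value $\bar h$. The maximum principle on $[t_1,T]$ gives $\|h_n-h\|_\infty\le T\|(b_n-b)\cdot\nabla h\|_\infty\to0$. By (F1), $h$ is the paracontrolled solution on $[t_1,T]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $m=2$, condition \eqref{eq:gap} is $\kappa\le2\alpha/(2\alpha-1)$. The first claim follows from Theorem~\ref{thm:main} under Assumption V, and from Theorem~\ref{thm:blowup} for $H(p)=|p_2|^\kappa+\sum_{i\ne2}p_i^2$. For the second claim we use Assumption V if $\kappa\le2$. If $\kappa>2$ we use Assumption G and Remark~\ref{rem:ex}, noting that \eqref{eq:gap} always holds for $m=\kappa$. In the third claim, necessity is Theorem~\ref{thm:blowup}. Sufficiency follows from Assumption V if $\min_i\kappa_i\le2$, and from Assumption G otherwise.
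\end{proof}

\appendix
\section{Appendix: the linear equation}

\begin{proof}[Proof of Lemma~\ref{lem:u}]
We work in the original direction of time, and we write $(b,B)$ for $(b_n,B_n)$. Let $u$ solve
\[
\big(\partial_t+\tfrac12\Delta+b\cdot\nabla\big)u=\lambda u-b,\qquad u(T)=0 .
\]
Fix $\gamma\in(4/3,2-\alpha)$. By \cite[Lemma 3.4]{ZZZ}, in the form stated in \cite[Proposition 5.1]{BPSV}, we have for large $\lambda$
\[
\|u\|_{C_T\cC^\gamma}+\|u\|_{C_T^{\gamma/2}L^\infty}\le C\lambda^{(\gamma+\alpha)/2-1},
\]
with constants depending on the drift only through bounds for $\|b\|_{-\alpha}$ and $\|B\|_{1-2\alpha}$. Fix $\lambda$ so that $\|\nabla u\|_\infty\le1/2$. By interpolation, $\nabla u$ is bounded in $C_T\cC^{1/3}\cap C_T^{1/6}L^\infty$. It remains to prove \eqref{eq:little}.

We first show that $R^i=\sum_j\partial_ju^i\odot b^j$ is bounded in $C_T\cC^{-1/3}$. Summing over repeated indices, write
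\[
u^i=J^T\Xi^i,\qquad\Xi^i=b^i+\partial_ku^i\prec b^k+\partial_ku^i\succ b^k+R^i-\lambda u^i,
\]
and put $u^{\sharp,i}=u^i-J^Tb^i-\partial_ku^i\prec J^Tb^k$. For $f=\partial_ku^i$, the heat kernel commutator estimate \cite[Proposition 2.4]{CC} and the time regularity of $f$ give
\[
\big\|P_{r-t}\big(f(r)\prec b^k(r)\big)-f(t)\prec P_{r-t}b^k(r)\big\|_{\cC^{5/3}}\le C(r-t)^{-2/3-\alpha/2}.
\]
The right-hand side is integrable, since $\alpha<2/3$. Also $f\succ b^k$ is bounded in $C_T\cC^{1/3-\alpha}\subset C_T\cC^{-1/3}$. The Schauder estimate now yields
\begin{equation}\label{eq:sharp}
\|u^\sharp\|_{5/3}\le C(1+\|R\|_{-1/3}).
\end{equation}
On the other hand,
\[
R^i=\sum_jB^{ij}+\big(\partial_ku^i\prec J^T\partial_jb^k\big)\odot b^j+\big(\partial_j\partial_ku^i\prec J^Tb^k\big)\odot b^j+\partial_ju^{\sharp,i}\odot b^j .
\]
Recall that $4/3-2\alpha>0$. By the commutator lemma \cite[Lemma 2.4]{GIP}, the second term differs from $\sum_{j,k}\partial_ku^iB^{kj}$ by a bounded function, and this last product is bounded in $C_T\cC^{1-2\alpha}\subset C_T\cC^{-1/3}$. The third term is bounded by the paraproduct estimates. Hence $\|R\|_{-1/3}\le C(1+\|u^\sharp\|_s)$ for any $s\in(1+\alpha,5/3)$. Since $\|u^\sharp\|_\infty\le C$, interpolation and \eqref{eq:sharp} give $\|R\|_{-1/3}\le C$.

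The fields $b_n$ are smooth and form a Cauchy sequence in $C_T\cC^{-\alpha}$. Thus $\sup_n\|\Delta_jb_n\|_\infty=o(2^{j\alpha})$ as $j\to\infty$. The same bound holds for $\partial_ku^i\prec b^k$, because $\nabla u$ is bounded. It holds for the other terms of $\Xi$, because they are bounded in $C_T\cC^{-1/3}$. Consequently there are $\delta_j\to0$, independent of $n$, such that
\[
4^j\|\Delta_ju\|_\infty+\|\partial_t\Delta_ju\|_\infty\le C\|\Delta_j\Xi\|_\infty\le\delta_j2^{j\alpha}.
\]
The two increments in \eqref{eq:little} are therefore bounded by constant multiples of
\[
\sum_j\delta_j2^{j(\alpha-1)}(1\wedge2^j\ell)=o(\ell^{1-\alpha})\qquad\text{and}\qquad\sum_j\delta_j2^{j(\alpha-2)}(1\wedge4^j\ell^2)=o(\ell^{2-\alpha}).\qedhere
\]
\end{proof}

\end{document}
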